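# Potentials or Complementarities are *Necessary* to Ensure Pure Nash Equilibria in Separable Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gopalakrishnan, Marden and Wierman proved that a cost sharing rule guarantees a pure Nash equilibrium only if it induces potential games. We settle the corresponding question for all games whose payoffs are sums of local interactions drawn from a fixed library, with any finite action sets and any number of participants per interaction. If action sets may be restricted arbitrarily, a library guarantees an equilibrium if and only if it does so on rings of two-action players. This happens exactly when each of its components has either strategic complementarities or a potential that governs best responses. We then prove a dichotomy for every finite library, with or without restrictions on action sets: either an equilibrium always exists, or deciding existence is NP-complete. For fixed action sets it is undecidable which case holds. Finally, for cost sharing with private valuations, we determine exactly which common action sets with an opt-out force generalized weighted Shapley values.

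## 1. Introduction.

Which local rules of interaction ensure that self-interested agents have a stable outcome? A designer typically chooses how the cost of a link is shared, or how neighbors reward one another, without knowing the network in which the rule will be used. The rule must therefore produce a pure Nash equilibrium however its copies are put together.

Three classical arguments give guarantees of this kind. The first uses a potential function (Rosenthal [23], Monderer and Shapley [17]). The second uses strategic complementarities (Topkis [24]). The third applies when each player responds monotonically to a single aggregate of the others' actions (Kukushkin [14], Dubey et al. [6], Jensen [11]). A designer needs to know whether this list is complete.

For cost sharing, Gopalakrishnan et al. [7] gave a sharp answer, extending Chen et al. [5] and Marden and Wierman [16]. A distribution rule guarantees an equilibrium for all resources and action sets only if it is a generalized weighted Shapley value, so a potential is necessary. Their model, however, lets a resource be attached to either side of any choice, which rules out complementarities from the start. They left open what structure on action sets their conclusion requires, and what happens when valuations are private.

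### Our contribution.

We study the question for an arbitrary *library* of local games. Throughout, "equilibrium" means pure Nash equilibrium.

1. Theorem 1 characterizes the libraries that guarantee an equilibrium for all networks and all action sets. The classical list is complete: every resulting game splits into ordered blocks, each of which either has complementarities or has a potential shared by weighted and aggregative players. The necessity theorem of [7] is a short corollary.
2. Theorem 2 shows that whenever a finite library admits one game without an equilibrium, deciding existence is NP-complete. It makes no assumption on action sets or private payoffs.
3. Theorem 3 shows that for fixed action sets it is undecidable whether a library guarantees an equilibrium. So the quantifier over action sets in Theorem 1 cannot simply be dropped.
4. Theorem 4 treats cost sharing with private valuations and a fixed common action set that allows opting out. Generalized weighted Shapley values are forced exactly when that set is not linear, in a sense defined below. For linear sets, the only alternative is cross-monotonicity up to signs.

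## 2. Model.

A *library* $\Gamma$ consists of *types* and *local games*. Each type $t$ has a finite set of actions $D_t$. A local game $\gamma$ has $k\ge1$ *roles*. Role $i$ has a type $t_i$ and a payoff function $\gamma_i:D_{t_1}\times\dots\times D_{t_k}\to\mathbb R$. Several roles may have the same type. The library is *finite* if it has finitely many types and local games and all payoffs are rational.

A game built from $\Gamma$ has finitely many players and *interactions*. Player $v$ has a type $t(v)$ and a nonempty action set $A_v\subseteq D_{t(v)}$. An interaction fills the roles of a local game with distinct players of the right types, and has a positive integer weight. The utility $U_v$ is the weighted sum of $v$'s payoffs in her interactions. We use rational weights freely, since denominators can be cleared.

Let $\mathcal G(\Gamma)$ be the class of all such games. Let $\mathcal G^\circ(\Gamma)$ be the subclass with *fixed action sets*, $A_v=D_{t(v)}$.

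A *ring* is a game in $\mathcal G(\Gamma)$ in which every player has one or two actions, the two-action players are arranged in a cycle, and two of them share an interaction only if they are consecutive.

### 2.1. Important families of separable games.

(i) *Cost sharing and congestion games.* Each resource is an interaction. A distribution rule $f$ pays $f(i,S)$ to user $i$ when the set of users is $S$.

(ii) *Network games.* Libraries with at most two roles per local game give polymatrix games. More roles give hypergraphical games.

(iii) *Bayesian games.* Let $G$ be an $n$-player game. A *lift* of $G$ is a weighted $n$-partite hypergraph whose vertices are players and whose edges are copies of $G$. Reading vertices as signals and weights as probabilities, a lift is the agent form of $G$ played with a finite correlation device. Adding one-role local games supplies private valuations.

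## 3. Link representations.

A *pair* $e$ is a set of two actions of one type, with an arbitrary orientation $(e^-,e^+)$. Write $\Delta_e$ for the change in a function when the relevant role moves from $e^-$ to $e^+$. A pair is *contested* if each of its actions is strictly better than the other in some role of some local game, against some actions of the other roles. If $\Gamma$ contains all one-role games, every pair is contested.

Take a local game $\gamma$, distinct roles $i,j$, pairs $e,g$ of their types, and actions $c$ for the remaining roles. Put
$$\alpha=\Delta_e\Delta_g\gamma_i(c),\qquad \beta=\Delta_e\Delta_g\gamma_j(c).$$
If $\alpha\neq0$, these data form a *link* from $g$ to $e$ with coefficients $(\alpha,\beta)$. Thus $\alpha$ measures the effect of choice $g$ on choice $e$, and $\beta$ measures the reaction. If also $\beta\ne0$, the same data give a reverse link with coefficients $(\beta,\alpha)$.

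The digraph $H(\Gamma)$ has the contested pairs as nodes and the links between them as arcs. A strongly connected component of $H(\Gamma)$ is

- *balanced* if its pairs can be oriented so that every link inside it has $\alpha>0$;
- *reciprocal* if there are weights $\lambda_e>0$ such that every link from $g$ to $e$ inside it satisfies $\alpha/\lambda_e=\beta/\lambda_g$.

The weights belong to pairs, not to players. The difference matters.

**Example 1.** Take one type with actions $\{0,1,2\}$, all one-role games, and the local game $\gamma_1(a,b)=-ab^2$, $\gamma_2(a,b)=-ba^2$. The single component has negative loops, so it is not balanced. It is reciprocal with $\lambda_e=1/(e^-+e^+)$. Yet $\gamma$ is not a weighted potential game, because $\alpha/\beta$ is not constant.

## 4. Results and discussion.

### 4.1. Characterization for arbitrary action sets.

**Theorem 1.** *For every library $\Gamma$, the following are equivalent.*

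*(a) Every game in $\mathcal G(\Gamma)$ has an equilibrium.*

*(b) Every ring in $\mathcal G(\Gamma)$ has an equilibrium.*

*(c) Every component of $H(\Gamma)$ is balanced or reciprocal.*

*(d) From every profile of every game in $\mathcal G(\Gamma)$, some finite sequence of unilateral best responses, with ties broken suitably, reaches an equilibrium.*

For a finite library given by payoff tables, (c) can be checked in polynomial time. The next proposition says what (c) means for the games themselves. A player's *incentives* are the utility differences between her own actions.

**Proposition 1.** *Assume (c), and take a game in $\mathcal G(\Gamma)$, allowing positive real weights. After weakly dominated actions are deleted, the players split into ordered blocks, and no player's incentives depend on later blocks.*

*Fix a block and the actions outside it. After further deletion of weakly dominated actions, each member's actions split into classes, and a move within a class changes no other member's incentives. Moreover, one of the following holds.*

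*(i) (Complementarities.) Each member's classes can be linearly ordered so that her gain from any move to a higher class weakly increases when another member moves to a higher class.*

*(ii) (Potential.) There is an exact potential game with utilities $\widetilde U_v$ on subsets $A'_v$ of the action sets, with these properties. The set $A_v'$ always contains a true best response. Every true best response in $A'_v$ maximizes $\widetilde U_v$. Every maximizer of $\widetilde U_v$ lies in the class of a true best response. Each member is either weighted, meaning that $\widetilde U_v$ is a nonnegative multiple of $U_v$, or aggregative, meaning that $U_v(a,x)=h(a)+\sigma(a)z(x)+k(x)$ for real-valued $h,\sigma,z,k$, where $x$ denotes the other members' actions.*

Both results are proved in Appendix A.

### 4.2. A dichotomy for every library.

Without a guarantee, a designer might still hope to test each instance efficiently. Unless P = NP, no library allows this.

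**Theorem 2.** *Let $G$ be any finite game with rational payoffs and no equilibrium. Deciding whether a lift of $G$ has an equilibrium is NP-complete, even with weights in unary.*

*Consequently, for every finite library $\Gamma$ and each of the classes $\mathcal G(\Gamma)$ and $\mathcal G^\circ(\Gamma)$, either every game in the class has an equilibrium or deciding existence is NP-complete.*

The second statement follows because both classes are closed under lifts. The first is proved in Appendix B. The reduction cannot fix a player's action or add a private payoff. It has only copies of $G$ to work with.

### 4.3. No characterization for fixed action sets.

**Theorem 3.** *It is undecidable whether, given a finite library $\Gamma$, every game in $\mathcal G^\circ(\Gamma)$ has an equilibrium.*

The proof is in Appendix C. The dichotomy thus holds for both classes, but its boundary is decidable in polynomial time for one and undecidable for the other.

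### 4.4. Cost sharing with private valuations.

Fix a player set $N$ and a family of distribution rules. For a rule $f$, distinct players $i,j$ and $S\subseteq N\setminus\{i,j\}$, put
$$d_{ij}(S)=f(i,S\cup\{i,j\})-f(i,S\cup\{i\}).$$
Draw an arc from $j$ to $i$ if some $d_{ij}(S)$ is nonzero. Call the strongly connected components *groups*.

A group is *Shapley* if there are $\lambda_i>0$ with $d_{ij}(S)/\lambda_i=d_{ji}(S)/\lambda_j$. It is *cross-monotonic up to signs* if there are $s_i\in\{\pm1\}$ with $s_is_jd_{ij}(S)\ge0$. Both conditions range over all members $i\ne j$, all $S$ and all rules. With equal signs, the second is the cross-monotonicity of Moulin and Shenker [18].

The rules are generalized weighted Shapley values of some ground welfare functions, with one weight system, exactly when all groups are Shapley (Lemma 11). Theorem 1 then recovers the known result.

**Corollary 1** (Gopalakrishnan et al. [7]). *Distribution rules that guarantee an equilibrium for all resources and action sets are generalized weighted Shapley values with a common weight system.*

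Now fix a finite resource set $R$, one rule $f$, and a common action set $\mathcal A\subseteq2^R$ with $\emptyset\in\mathcal A$ and $|\mathcal A|\ge2$. Each player receives a private signal from a finite set, and the signals have an arbitrary common prior. Her signal determines a valuation $\mathcal A\to\mathbb R$, which is added to her shares.

Call $\mathcal A$ *linear* if it can be ordered so that, for each resource, the actions containing it form an initial or a final segment.

**Theorem 4.** *If $\mathcal A$ is not linear, a pure Bayes–Nash equilibrium exists for all priors and valuations if and only if $f$ is a generalized weighted Shapley value. If $\mathcal A$ is linear, one exists for all priors and valuations if and only if every group is Shapley or cross-monotonic up to signs.*

For example, nested service levels form a linear set. Choosing at most one of $m$ resources is linear for $m\le2$, and forces generalized weighted Shapley values for $m\ge3$. The proofs are in Appendix D.

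### 4.5. Limitations and extensions.

The equivalence of (a) and (b) extends to compact metric action sets with continuous payoffs. Apply Theorem 1 with the finite subsets as types, and take a limit of equilibria on finer and finer nets.

Our results let a choice take part in any number of interactions. They do not classify single-selection games with complete information, where other rules can guarantee equilibria (Marden and Wierman [15]). Theorem 4 uses correlated signals, and does not cover independent priors or dominant-strategy mechanisms. We do not address efficiency.

## 5. Prior work in equilibrium existence.

The closest work is Gopalakrishnan et al. [7], together with its predecessors [5, 16]. Our weighted rings descend from the cyclic counterexamples in those papers. Harks and Klimm [9] proved a related necessity theorem for the cost functions of weighted congestion games.

For binary choices, the role of negative cycles is familiar from Boolean networks (Aracena [1]). Neary [21] shows that all binary games of strategic substitutes on a graph have equilibria exactly when the graph is bipartite. Bayer et al. [3] obtain best-response potentials for directed public goods games by rescaling. Our treatment of aggregative players adapts the pseudo-potential idea of [6, 11]. These papers concern particular payoff families. Theorem 1 assumes no form for the payoffs and derives aggregation from the existence requirement.

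Deciding existence is NP-complete for graphical games in general (Gottlob et al. [8]). Classifications are known for restrictions on the graph (Jiang and Safari [12]) and for special families such as directed public goods games (Papadimitriou and Peng [22]). We know of no earlier classification of pure equilibrium existence over all libraries.

Theorem 2 uses the algebraic hardness criterion of Bulatov et al. [4] and Barto and Kozik [2]. The degenerate correlated equilibria that it must accommodate were studied by Myerson [19]. Theorem 3 encodes computations on grids, as Naor and Stockmeyer [20] did for local labeling problems, and uses a coloring argument of Knox and Šámal [13].

## 6. Proof sketch of Theorems 1 and 2.

**Theorem 1.** Suppose a closed walk of links has effects that outweigh its reactions. Then a ring can be weighted so that each player follows her predecessor. If the walk also has negative sign, the ring has no equilibrium. Excluding such walks, and links that resemble matching pennies, forces (c).

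For the converse, we first show that all the choices that matter within a block lie in one component. A balanced component gives monotone best responses. A reciprocal component gives, for each player, two configurations of points in which corresponding differences are parallel. Either one is a scaled copy of the other, or both lie on a line. These are the weighted and aggregative cases.

**Theorem 2.** The proof has three stages.

1. Products of a correlated equilibrium let us pad any gadget so that it reads its inputs without disturbing them.
2. We find the largest weight with which a profile of $G$ can face itself, within a self-supporting set of profiles. Since $G$ has no equilibrium, this weight is less than one. Gates built at this threshold define a constraint language whose satisfiability problem reduces to ours.
3. If that language had a cyclic polymorphism, the threshold could be raised. So it has none, and it is NP-hard.

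## Appendix A. Proof of Theorem 1 and Proposition 1.

The implications (d) ⇒ (a) ⇒ (b) are immediate. We prove (b) ⇒ (c), and then prove Proposition 1 together with (c) ⇒ (d).

### A.1. Two necessary conditions.

A closed walk with coefficients $(\alpha_k,\beta_k)$ is *negative* if $\prod\alpha_k<0$. Its *gain* is $\prod|\alpha_k|/\prod|\beta_k|\in(0,\infty]$. Neither notion depends on the orientations.

**Lemma 1.** *If (b) holds, then $H(\Gamma)$ has no link with $\alpha\beta<0$ and no negative closed walk of gain greater than one.*

*Proof.* Implement a link from $g$ to $e$ by an interaction between two players with action sets $g$ and $e$, filling the other roles with new single-action players. Code the two players' actions by $x_g,x_e\in\{\pm1\}$. With weight $2w$, the interaction adds $w\alpha x_g$ to the advantage of $e^+$ over $e^-$, and $w\beta x_e$ to the advantage of $g^+$ over $g^-$, up to constants.

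The pairs are contested, so further interactions with single-action players can cancel these constants. The counterexamples below rest on strict inequalities, so real weights can be perturbed to rational ones.

*Counterexample 1.* If $\alpha\beta<0$, one link gives matching pennies.

*Counterexample 2.* Take a negative closed walk of gain greater than one, whose $k$th link goes from $e_{k-1}$ to $e_k$, with indices modulo $m$. Traversing it three times if necessary, assume $m\ge3$. Give player $k$ the action set $e_k$.

Choose $b_k>|\beta_k|$ with $\prod b_k=\prod|\alpha_k|$. The equations $w_{k+1}b_{k+1}=w_k|\alpha_k|$ then have a positive solution. Player $k$'s advantage from playing $+1$ is
$$w_k\alpha_kx_{k-1}+w_{k+1}\beta_{k+1}x_{k+1},$$
and the first term is strictly larger in absolute value. An equilibrium would satisfy $x_k=\operatorname{sign}(\alpha_k)x_{k-1}$ for all $k$, which is impossible. ∎

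**Lemma 2.** *(b) implies (c).*

*Proof.* Fix a component and a root in it. If it has no negative closed walk, all walks from the root to a given pair have the same sign. Reversing the pairs for which that sign is negative shows that the component is balanced.

Otherwise, let $C$ be a negative closed walk. Suppose a closed walk $C'$ has gain greater than one. Take a closed walk meeting both $C$ and $C'$. Insert a large even number of copies of $C'$, and insert $C$ if it is needed to make the sign negative. The result contradicts Lemma 1.

So all gains are at most one. In particular, every link in the component has $\beta\ne0$ and can be reversed. Hence all gains equal one. Let $\lambda_e$ be the product of the ratios $|\alpha|/|\beta|$ along any walk from the root to $e$. Since $\alpha\beta>0$ on every link, these weights make the component reciprocal. ∎

### A.2. Decomposition into blocks.

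Assume (c) and fix a game $G$. If an action set contains an uncontested pair, one of its actions weakly dominates the other, and we delete the dominated one. Repeat until all pairs are contested. Every player can enter her remaining set by a best response.

Form a digraph $H(G)$ on the pairs of the individual players, using the links supplied by the interactions of $G$ on these action sets. It maps to $H(\Gamma)$, so each of its components is balanced or reciprocal.

Say that $u$ *influences* $v$ if some pair of $u$ has a link to some pair of $v$. The *blocks* are the strongly connected components of this relation. Order them so that no player is influenced by a later block. It suffices to bring the blocks to equilibrium in this order. Single-player blocks are trivial.

Fix a larger block $K$, and consider only links between its members. A pair is *sensitive* if a link enters it, and *silent* if no link leaves it. It is *active* if it is sensitive and not silent.

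**Lemma 3.** *The active pairs of $K$ lie in one component of $H(G)$, and each has a link to an active pair.*

*Proof.* Suppose $g\to e'$ and $e''\to g'$ are links, where $e'$ and $e''$ belong to the same player $v$. The first link says that a certain function on $A_v$, the effect of $g$ on $v$'s local payoff, is nonconstant. The second says that another function on $A_v$, the local payoff difference across $g'$, is nonconstant.

Two nonconstant functions on a set both differ on some pair. Indeed, the pairs on which the first differs form a connected graph on the set. So $v$ has a pair $e$ with $g\to e\to g'$.

Now take two active pairs, possibly equal. Take a link leaving the first, a link entering the second, and a chain of influences in $K$ joining them. Applying the previous observation successively along the chain gives a walk from the first pair to the second. All its nodes are active. ∎

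Fix the actions outside $K$. Across an insensitive pair the utility difference is now constant, so we may delete one of its actions. After repeating this, every remaining pair is active or silent. We keep these terms as they were defined before this deletion.

Two remaining actions are in the same *class* if they are equal or form a silent pair. This is an equivalence relation, and moves within a class change no other member's incentives. Pairs that join different classes are active. By Lemma 3, the active pairs lie in one balanced or one reciprocal component.

### A.3. Balanced blocks.

**Lemma 4.** *In the balanced case, Proposition 1(i) holds, and best responses lead $K$ to equilibrium.*

*Proof.* Orient the active pairs so that all links between them are positive. Suppose a player has a cycle of actions whose steps are silent or forward along active pairs, with at least one active step $g$. By Lemma 3, $g$ has a link to an active pair $e$. Sum the cross differences with $e$ around the cycle, in the interaction and context of this link. The sum is zero, every term is nonnegative, and the term for $g$ is positive. This is a contradiction.

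So the orientation linearly orders each player's classes. Summing over interactions gives (i).

Let each member first enter her remaining set by a best response. Let $\ell_v$ be the lowest class containing a best response of $v$. By (i), it is nondecreasing in the other members' classes.

While some member is above $\ell_v$, move her to a best response in $\ell_v$. This terminates because classes only fall. Then, while some member is below $\ell_v$, move her to a best response in $\ell_v$. By monotonicity nobody is above $\ell_v$ during this phase, and it terminates because classes only rise. Finally, let each member take a best response within her class. These last moves change nobody's incentives. ∎

### A.4. Reciprocal blocks.

**Lemma 5.** *In the reciprocal case, Proposition 1(ii) holds, and best responses lead $K$ to equilibrium.*

*Proof.* Put $m_e=1/\lambda_e$ for active pairs and $m_e=0$ for silent pairs. For remaining pairs $e$ of $v$ and $g$ of $u\ne v$,
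$$m_e\,\Delta_e\Delta_gU_v=m_g\,\Delta_e\Delta_gU_u. \tag{1}$$
For two active pairs, this is reciprocity summed over interactions. If either pair is silent, both sides vanish.

Fix $v$ and a reference profile $x^0$ of the other members. For each profile $x$ of theirs, fix a path $x^0,\dots,x^r=x$ whose $k$th step is a move of one player $u_k$ across a pair $g_k$. For each action $a$ of $v$, define the functions
$$p_a(x)=U_v(a,x)-U_v(a,x^0),\qquad q_a(x)=\sum_k m_{g_k}\big(U_{u_k}(a,x^k)-U_{u_k}(a,x^{k-1})\big).$$
Summing (1) along the path gives
$$q_b-q_a=m_{ab}\,(p_b-p_a)\quad\text{for all }a\ne b. \tag{2}$$

We construct $A'_v$ and $\widetilde U_v$ with the best-response properties in (ii), and such that
$$\Delta_e\widetilde U_v-m_e\Delta_eU_v\ \text{ is independent of }x\text{ for every pair }e\subseteq A'_v. \tag{3}$$
If all $p_a$ coincide, keep all actions and take $\widetilde U_v=U_v$. Otherwise there are two cases.

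**Case 1: the points $p_a$ are not collinear.** If $p_a,p_b,p_c$ are affinely independent, summing (2) around the triangle gives $m_{ab}=m_{bc}=m_{ac}$. If they are collinear and $p_b,p_c\neq p_a$, comparison with a point off their line gives $m_{ab}=m_{ac}$. The pairs with $p_a\ne p_b$ form a connected graph, so they all have one value $m$.

Keep all actions and take $\widetilde U_v=mU_v$. Property (3) holds, because $\Delta_eU_v$ is constant on the other pairs. If $m>0$, best responses are unchanged. If $m=0$, all actions lie in one class.

**Case 2: the points $p_a$ are collinear.** Then $U_v(a,x)=h(a)+\sigma(a)z(x)+k(x)$ with $z\not\equiv0$ and $z(x^0)=0$. By (2), there is a function $\tau$ with $\tau(b)-\tau(a)=m_{ab}(\sigma(b)-\sigma(a))$ for all $a\ne b$.

Let $A'_v=\{a_1,\dots,a_r\}$ list the pieces of the upper envelope of the lines $\zeta\mapsto h(a)+\sigma(a)\zeta$, by strictly increasing slope. Let $\zeta_1<\dots<\zeta_{r-1}$ be the breakpoints. Define $\widetilde U_v(a_1,x)=0$ and
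$$\widetilde U_v(a_{j+1},x)-\widetilde U_v(a_j,x)=m_{a_ja_{j+1}}\big(\sigma(a_{j+1})-\sigma(a_j)\big)\big(z(x)-\zeta_j\big).$$
The coefficient of $z(x)$ in $\widetilde U_v(a,x)$ is $\tau(a)-\tau(a_1)$, which gives (3).

Each displayed increment is $m_{a_ja_{j+1}}$ times the true increment. The true increments are positive before the true maximizers and negative after them. So every true maximizer in $A'_v$ maximizes $\widetilde U_v$. Any other maximizer of $\widetilde U_v$ is joined to the nearest true one by silent steps.

In all cases, (1) and (3) give $\Delta_e\Delta_g\widetilde U_v=\Delta_e\Delta_g\widetilde U_u$. This is the four-cycle criterion for an exact potential (Monderer and Shapley [17, Corollary 2.9]).

Let every member enter $A'_v$ by a true best response. While some member does not maximize $\widetilde U_v$, move her to a true best response in $A'_v$. Each such move strictly raises the potential. When none remains, let every member take a true best response within her class. ∎

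This proves Proposition 1 and Theorem 1. The proof of (c) ⇒ (d) is valid for positive real weights.

## Appendix B. Proof of Theorem 2.

Membership in NP is clear. Fix $G$, with $n\ge2$ players and utilities $U_i$. Constants may depend on $G$. We call the action of a vertex its *label*, so each edge of a lift is labeled by a profile of $G$. Write $\Delta(X)$ for the probability distributions on $X$, and $\delta_z$ for the point mass at $z$.

We use one external result. An operation $h:D^p\to D$ is a *polymorphism* of a set of relations on $D$ if applying it coordinatewise to any $p$ tuples of a relation gives a tuple of that relation. It is *cyclic* if it is invariant under cyclic shifts of its arguments. For a finite set $\mathcal R_0$ of relations, $\mathrm{CSP}(\mathcal R_0)$ asks whether a conjunction of constraints from $\mathcal R_0$ is satisfiable.

**Hardness criterion** (Bulatov et al. [4], Barto and Kozik [2]). *Let $D$ be finite and let $p>|D|$ be prime. If a finite set $\mathcal R_0$ of relations on $D$ has no cyclic polymorphism of arity $p$, then $\mathrm{CSP}(\mathcal R_0)$ is NP-complete.*

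The criterion is usually stated for cores. Passing to the core preserves both the problem and the existence of such a polymorphism.

### B.1. Correlated equilibria and padding.

Let $\mathcal B_{i,a}$ be the cone of nonnegative measures $\nu$ on the profiles $z$ with $z_i=a$ that satisfy
$$\sum_z\nu(z)\big(U_i(z)-U_i(a',z_{-i})\big)\ge0\quad\text{for all }a'.$$
The *environment* of a vertex is the measure that gives each profile the total weight of the incident edges with that label. A vertex of role $i$ and label $a$ is best responding exactly when its environment lies in $\mathcal B_{i,a}$.

For a measure $\nu$ on profiles, let $\nu_{i,a}$ be its restriction to $z_i=a$. The unnormalized correlated equilibria are the measures with $\nu_{i,a}\in\mathcal B_{i,a}$ for all $i,a$. They form a nonzero rational polyhedral cone. Fix a rational $\mu$ in its relative interior, and let $Z$ be the support of $\mu$. Put
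$$\mathcal F_{i,a}=\{\nu\in\mathcal B_{i,a}: L\mu_{i,a}-\nu\in\mathcal B_{i,a}\text{ for all large }L\}.$$
This is the smallest face of $\mathcal B_{i,a}$ containing $\mu_{i,a}$. It is a rational polyhedral cone of measures supported in $Z$. A vertex of role $i$ and label $a$ is *content* if its environment lies in $\mathcal F_{i,a}$.

*In an equilibrium of a lift, every vertex is content, and hence every edge label is in $Z$.* Indeed, the total measure $\nu$ of edge labels is a correlated equilibrium, because $\nu_{i,a}$ is a sum of environments. So $L\mu-\nu$ is also one for large $L$. Subtracting only one of those environments from $L\mu_{i,a}$ therefore leaves an element of $\mathcal B_{i,a}$.

A *gadget* is a lift in which some vertices are marked as *ports*. A labeling is *valid* if all edge labels are in $Z$ and all non-ports are content.

**Lemma 6 (Padding).** *Every gadget can be enlarged, by new vertices and by edges that avoid its non-ports, so that every valid labeling extends to an equilibrium.*

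*Proof.* Let there be $M\ge1$ valid labelings; otherwise there is nothing to prove. Together they give each vertex a vector of $M$ labels, and each edge a vector $\bar z\in Z^M$. Let $\bar\mu$ be the product measure $\mu^{\otimes M}$, which is positive on $Z^M$.

For each port, with role $i$ and label vector $\bar a$, add edges through it whose other vertices are new. Choose their labels and weights so that, for every $\bar z\in Z^M$ with $\bar z_i=\bar a$, the edges at the port labeled $\bar z$ have total weight $L\bar\mu(\bar z)$. This is possible for large rational $L$. In each of the $M$ labelings, the port's environment is now a multiple of the appropriate $\mu_{i,a}$. So all original vertices are content.

Next add edges on new vertices so that the total weight of all edges labeled $\bar z$ is $L'\bar\mu(\bar z)$, for every $\bar z\in Z^M$. Merge all new vertices that have the same role and label vector.

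In any one labeling, the environment of a merged vertex has the form $L'\kappa\mu_{i,a}-\nu$ with $\kappa>0$. Here $\nu$ is the sum of the environments of the original vertices with the same role and label vector. It lies in $\mathcal F_{i,a}$ and does not depend on $L'$. So for large $L'$ every merged vertex is best responding. ∎

### B.2. Gates at the threshold.

A *box* is a nonempty product set $P=P_1\times\dots\times P_n\subseteq Z$. For $z\in P$ and $\tau\in\Delta(P)$, let $\tau^{z,i}$ be the image of $\tau$ under $y\mapsto(z_i,y_{-i})$. Say that $z$ *fits* $\tau$ if $\tau^{z,i}\in\mathcal F_{i,z_i}$ for every $i$.

Let $s$ be the largest number with this property: some nonempty subset $X$ of a box is such that every $z\in X$ fits some $\tau\in\Delta(X)$ with $\tau(z)\ge s$. It is determined by finitely many rational linear programs, so it is attained and rational.

The support of a mixed Nash equilibrium is a box, and each of its profiles fits that equilibrium. Hence $s>0$. A profile $z$ that fits $\delta_z$ is an equilibrium of $G$. Hence $s<1$.

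For $\varepsilon\ge0$ and $z\in P$, let $\Phi_\varepsilon(z)$ be the set of $\sigma\in\Delta(P)$ such that, for every $i$, some distribution $\rho_i$ on $\{y\in Z:y_i=z_i\}$ satisfies
$$\big(s\delta_z+(1-s)\sigma\big)^{z,i}+\varepsilon\rho_i\in\mathcal F_{i,z_i}. \tag{4}$$
These sets are closed.

**Lemma 7.** *For a small rational $\varepsilon>0$, the sets $\Phi=\Phi_\varepsilon$ have the following properties.*

*(a) Each box $P$ has a largest subset $X_P$ such that $\Phi(z)$ meets $\Delta(X_P)$ for every $z\in X_P$. Some $X_P$ is nonempty.*

*(b) For $z\in X_P$, the set $\Phi(z)$ contains a rational distribution with support exactly $X_P$.*

*(c) No nonempty $V\subseteq P$ satisfies $\Delta(V)\subseteq\bigcup_{z\in V}\Phi(z)$.*

*Proof.* First take $\varepsilon=0$. The property in (a) is closed under unions, and some nonempty set has it by the definition of $s$.

Suppose (c) fails, and take a minimal $V$. Let $V_0$ consist of those $z\in V$ for which $\Phi_0(z)$ contains a distribution with support exactly $V$. The corresponding closed sets cover the relative interior of $\Delta(V)$, and hence all of $\Delta(V)$. Minimality gives $V_0=V$. So every $z\in V$ fits some $\tau\in\Delta(V)$ with $\tau(z)>s$. This contradicts the choice of $s$.

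If $\sigma_k\in\Phi_{\varepsilon_k}(z)$, $\varepsilon_k\to0$ and $\sigma_k\to\sigma$, then $\sigma\in\Phi_0(z)$. There are finitely many subsets of boxes. So for small $\varepsilon$, property (c) persists, and $\Phi_\varepsilon(z)$ meets a given $\Delta(X)$ only if $\Phi_0(z)$ does.

Finally, $\Phi_\varepsilon(z)$ contains a neighborhood of $\Phi_0(z)$ in $\Delta(P)$. If $\sigma'$ is close to $\sigma\in\Phi_0(z)$, use
$$\rho_i=\frac{\mu_{i,z_i}}{\|\mu_{i,z_i}\|_1}+\frac{1-s}{\varepsilon}\big(\sigma^{z,i}-(\sigma')^{z,i}\big).$$
This is a distribution because $P\subseteq Z$. Hence the sets $X_P$ are the same as for $\varepsilon=0$, and (b) holds. ∎

### B.3. Reduction from a constraint satisfaction problem.

A *circuit* is a finite acyclic digraph, with parallel arcs allowed. Its sources are *inputs* and its other nodes are *gates*. Each gate $o$ has predecessors $y_1,\dots,y_m$ with positive rational weights $w_j$ that sum to one. A *$P$-solution* gives each node a value in $P$ so that, writing nodes for their values,
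$$\textstyle\sum_jw_j\delta_{y_j}\in\Phi(o)\quad\text{at every gate }o.$$
By the maximality in Lemma 7(a), if all inputs lie in $X_P$ then so do all gates.

Let $D$ be the disjoint union of the sets $X_P$. Each circuit defines a relation on $D$. It consists of the input tuples that lie in a single $X_P$ and extend to a $P$-solution. Let $\mathcal R$ be the set of all these relations.

**Lemma 8.** *For every finite $\mathcal R_0\subseteq\mathcal R$, $\mathrm{CSP}(\mathcal R_0)$ reduces in polynomial time to deciding whether a lift of $G$ with unary weights has an equilibrium.*

*Proof.* We may assume that the instance is connected, since we can take a disjoint union of lifts.

*From the instance to a circuit.* By Lemma 7(b), there is an $m$ such that for every box $P$ and every $z\in X_P$, the set $\Phi(z)$ contains an average of $m$ point masses on $X_P$. Consider the complete $m$-ary tree of gates of height $|Z|$, with equal weights.

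In a $P$-solution, the sets of values possible at successive heights decrease, and they contain $X_P$. They stabilize within $|Z|$ steps at a set with the property in Lemma 7(a). So the possible values of the root are exactly $X_P$.

Give each variable its own tree. For each constraint, attach its defining circuit to the appropriate roots. The resulting circuit has linear size and bounded depth $d$. It has a $P$-solution for some box $P$ if and only if the instance is satisfiable.

*From the circuit to a lift.* Replace each node $y$ by $n$ vertices, one for each role. For a gate $o$, form a gadget whose non-ports are the vertices $o_1,\dots,o_n$. Its edges are:

- the edge $(o_1,\dots,o_n)$, of weight $s$;
- for each $i$ and $j$, the edge consisting of $o_i$ and the vertices of $y_j$ in the other roles, of weight $(1-s)w_j$;
- for each $i$, a further $Q$ edges through $o_i$, each of weight $\varepsilon/Q$, whose other vertices are new ports.

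Only finitely many values of $o$ and its predecessors are allowed. For each, choose rational $\rho_i$ satisfying (4), and let $Q$ be a common denominator. Every allowed choice of values then extends to a valid labeling.

Also, for every choice of one node vertex in each role, form a gadget consisting of that single edge, with all its vertices as ports.

Pad every gadget by Lemma 6. There are boundedly many gadget shapes and polynomially many gadgets. Multiply the weights of a padded gate by $\eta^{k}$, where $k$ is the length of the longest path ending at the gate. Multiply the weights of the padded single edges by $\eta^{d+1}$. The lift is the union of all the padded gadgets, and $\eta>0$ is chosen below.

A $P$-solution extends to an equilibrium of each padded gadget. Environments add, so these extensions form an equilibrium of the lift.

Conversely, take an equilibrium. All edge labels are in $Z$, so the single edges force the node values into a common box $P$. Each vertex $o_i$ is content.

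The part of its environment that comes from its own gadget, divided by $\eta^k$, takes one of boundedly many values. The values outside the relevant face are at distance at least a positive constant from it. All other gadgets containing $o_i$ are scaled by at most $\eta^{k+1}$. If $1/\eta$ is a large enough constant multiple of the number of gadgets, they cannot make up this distance.

So (4) holds at every gate, and the node values form a $P$-solution. After denominators are cleared, all weights are polynomially bounded. ∎

### B.4. There is no cyclic polymorphism.

Let $h:C^p\to C$ be an operation on a finite set, with $p\ge2$. A *reaction* transforms a rational $\sigma\in\Delta(C)$ into
$$\sigma+t\Big(p\,\delta_{h(x)}-\sum_{k=1}^p\delta_{x_k}\Big),$$
where $x\in C^p$, $t>0$ is rational, and $t\sum_k\delta_{x_k}\le\sigma$.

**Lemma 9.** *There is $c\in C$ such that, from every rational distribution of full support, reactions can reach distributions arbitrarily close to $\delta_c$.*

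*Proof.* Call a nonempty $I\subseteq J$ an *ideal* of $J$ if $h(x)\in I$ whenever $x\in J^p$ has an entry in $I$. Choose a chain $C=C_0\supsetneq\dots\supsetneq C_l$ in which each set is an ideal of the previous one and $C_l$ has no proper ideal. Each $C_j$ is closed under $h$. Take any $c\in C_l$.

From support exactly $C_j$ we can reach support exactly $C_{j+1}$. Use reactions with $x=(a,b,\dots,b)$, where $b\in C_j\setminus C_{j+1}$ and $a$ is the heaviest element of $C_{j+1}$. Take $t$ as large as possible while consuming at most half of the mass of $a$. The mass of $C_{j+1}$ only grows, so each step either exhausts $b$ or transfers an amount bounded away from zero. Finitely many steps suffice.

On $C_l$, the reaction vectors positively span the space of vectors with coordinate sum zero. Otherwise, by separation, some nonconstant $\psi:C_l\to\mathbb R$ would satisfy $p\,\psi(h(x))\ge\sum_k\psi(x_k)$ for all $x\in C_l^p$. Then $\{\psi>\min\psi\}$ would be a proper ideal.

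So the difference of any two rational distributions with support $C_l$ is a nonnegative rational combination of reaction vectors. Perform this combination in many equal small rounds. Every step is feasible, because the segment between the two distributions stays in the relative interior of $\Delta(C_l)$. The target can be taken arbitrarily close to $\delta_c$. ∎

**Lemma 10.** *$\mathcal R$ has no cyclic polymorphism of arity $p\ge2$.*

*Proof.* Suppose $h$ is one.

*Step 1: normalization.* Choose a unary polymorphism $r$ with smallest image. Replacing it by a power, assume it is the identity on its image. By minimality, every relation-preserving map from this image to itself is a bijection.

Replace $h$ by $r(h(r(x_1),\dots,r(x_p)))$. Its diagonal permutes the image of $r$. Composing with a power of that permutation, we may assume that $h$ takes values in the image of $r$ and that $h(x,\dots,x)=r(x)$.

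Choose $X=X_P$ meeting the image of $r$, and let $C$ be the intersection. The relation "lying in the same $X_P$" belongs to $\mathcal R$, since it is defined by two inputs and no gate. So $h$ maps $X^p$ into $C$. Every relation-preserving map $C\to C$ is a bijection, because it extends by the identity to the rest of the image of $r$. From now on we work within $X$. Let $c\in C$ be given by Lemma 9.

*Step 2: substitutes for $c$.* Call a set $V$, with $c\in V\subseteq X$, *substitutable* if the following holds. Whenever a relation in $\mathcal R$ contains a tuple over $C$, it contains every tuple obtained by replacing some occurrences of $c$ by arbitrary elements of $V$. The set $\{c\}$ is substitutable. Fix a maximal substitutable $V$.

For $u\in V$, the map $C\to X$ that sends $c$ to $u$ and fixes everything else preserves relations. Its composition with $r$ is therefore a bijection of $C$, so $r(u)=c$.

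Let $\pi$ be a tuple listing $C\cup V$. Then $\pi$ arises from $r(\pi)$ by replacing occurrences of $c$ with elements of $V$. Hence for $R\in\mathcal R$ and any tuple $y$ over $C$,
$$(y,r(\pi))\in R\ \Longrightarrow\ (y,\pi)\in R. \tag{5}$$

*Step 3: testing membership in $V$.* For each $z\in X\setminus V$, the set $V\cup\{z\}$ is not substitutable. So some relation $R_z$ contains a tuple over $C$ but omits a tuple obtained from it by replacing occurrences of $c$ with elements of $V\cup\{z\}$.

In the omitted tuple, put a variable $o$ wherever $z$ was substituted, and read all other entries from $\pi$. The resulting constraint holds for every $o\in V$ and fails for $o=z$.

Given weights $w$, build a circuit with inputs $(y,\pi)$, a gate $o$ that reads $y$ with weights $w$, and the circuits of all these constraints. Its relation $R_w$ satisfies, for $y$ over $X$,
$$(y,\pi)\in R_w\iff\sum_jw_j\delta_{y_j}\in\Omega,\qquad\text{where }\ \Omega=\bigcup_{o\in V}\Phi(o). \tag{6}$$

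*Step 4: $\delta_c\in\Omega$.* By Lemma 7(b), $\Omega$ contains a rational distribution with support $X$. Apply $r$ to the corresponding tuple in (6), and use (5). This shows that $\Omega$ contains a rational distribution with support exactly $C$.

Next, the rational points of $\Omega\cap\Delta(C)$ are closed under reactions. Write such a point as $t\sum_k\delta_{x_k}+\sigma'$ with $\sigma'\ge0$. Use $p$ inputs of weight $t$, and further inputs that represent $\sigma'$.

By (6), all $p$ cyclic shifts of $x$, with the other entries unchanged, give tuples of $R_w$. Apply $h$ to these tuples. Since $h$ is cyclic, the first $p$ entries all become $h(x)$. The entries for $\sigma'$ are unchanged, and $\pi$ becomes $r(\pi)$. By (5) and (6), the result of the reaction lies in $\Omega$.

The set $\Omega$ is closed, so Lemma 9 gives $\delta_c\in\Omega$.

*Step 5: contradiction.* For every $w$ we now have $(c,\dots,c,\pi)\in R_w$. Applying $r$ gives $(c,\dots,c,r(\pi))\in R_w$. Substitutability then gives $(y,\pi)\in R_w$ for every $y$ over $V$. By (6), $\Omega$ contains every rational point of $\Delta(V)$, and hence all of $\Delta(V)$. This contradicts Lemma 7(c). ∎

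Fix a prime $p>|D|$. There are finitely many cyclic operations of arity $p$ on $D$, and each fails to preserve some relation in $\mathcal R$. So some finite $\mathcal R_0\subseteq\mathcal R$ has no cyclic polymorphism of arity $p$. The hardness criterion and Lemma 8 prove Theorem 2. ∎

## Appendix C. Proof of Theorem 3.

Let $Q$ be a finite set containing distinct symbols $\#$ and $\mathsf{halt}$, and let $\varphi:Q^2\to Q$. Define $T(x,0)=T(0,y)=\#$ and, for $x,y\ge1$,
$$T(x,y)=\varphi\big(T(x-1,y),T(x,y-1)\big).$$
It is undecidable whether $\mathsf{halt}$ occurs in $T$. To simulate a Turing machine on the blank tape, let $\varphi(\#,\#)$ be the initially scanned cell. Let successive antidiagonals alternately record pairs of adjacent cells and the next configuration, reading $\#$ as blank.

We construct a library that admits a game without an equilibrium exactly when $\mathsf{halt}$ occurs.

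### C.1. The library.

There are two types, *cell* and *alarm*. Let $\mathsf W,\mathsf E,\mathsf S,\mathsf N$ be four directions. The *test words* are $\mathsf{WE},\mathsf{EW},\mathsf{SN},\mathsf{NS},\mathsf{NESW}$. A cell's action consists of a color from a set of size $4000^5$ and the following bits:

- a bit $(\omega,\kappa)$ for every nonempty suffix $\omega$ of a test word and every color $\kappa$;
- a bit $(q,i,j)$ for every $q\in Q$ and $i,j\in\{0,1\}$, called a *fact*.

A cell of color $\kappa$ is *certified* if its bit $(\omega,\kappa)$ is set for every test word $\omega$.

There are four local games among five cells: a center and one neighbor in each direction. They are indexed by a *version* $(i,j)\in\{0,1\}^2$, where $i=1$ marks the west boundary and $j=1$ marks the south boundary. Only the center is paid. For each bit she sets, she gets $0.001$ if its condition holds and $-0.999$ otherwise.

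For a direction $d$, the condition for $(d,\kappa)$ is that neighbor $d$ has color $\kappa$. The condition for $(d\omega,\kappa)$ is that neighbor $d$ has set $(\omega,\kappa)$.

The condition for $(q,i,j)$ is that the version is $(i,j)$ and $q=\varphi(q',q'')$ for some $q',q''$ satisfying the following.

- If $i=1$, then $q'=\#$. Otherwise the west neighbor is certified and has a fact $(q',\cdot,j)$.
- If $j=1$, then $q''=\#$. Otherwise the south neighbor is certified and has a fact $(q'',i,\cdot)$.

The last local game has one cell and two alarms, each alarm with two actions. The cell gets zero. If she is certified and has a fact with symbol $\mathsf{halt}$, the alarms play matching pennies. Otherwise they get zero.

### C.2. If the halting symbol occurs.

Take an $L\times L$ torus of cells, with $L\ge3$ large enough to contain an occurrence. Make each cell $(x,y)$ the center of one interaction with its four neighbors. Its version has $i=1$ exactly when $x=1$, and $j=1$ exactly when $y=1$.

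In any equilibrium, each bit is set exactly when its condition holds. So all cells are certified, and by induction cell $(x,y)$ has a fact with symbol $T(x,y)$. Attaching two alarms to the halting cell gives a game without an equilibrium.

### C.3. If the halting symbol does not occur.

Take any game. Let $P_d(v,u)$ be the fraction of $v$'s weight as a center in which $u$ is her neighbor $d$. This is zero if $v$ is never a center. For a word $\omega$, let $P_\omega$ be the corresponding product of these substochastic matrices.

*Choosing colors.* Every substochastic matrix $P$ has a $4000$-coloring in which each $v$ gives total weight at most $0.001$ to other vertices of her color. The argument follows [13].

Choose a positive stochastic matrix $P'\ge P/2$, with stationary distribution $\xi$. Take a coloring that minimizes the sum of $\xi(v)P'(v,u)$ over distinct $u,v$ of equal color. The terms that involve a given $v$ total at most $2\xi(v)$. By minimality, at most a $1/4000$ share of this total is monochromatic. The claim follows.

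Use the product of these colorings for the five test words.

*Choosing bits.* A cell's color does not affect her payoff. She best responds by setting exactly those bits whose conditions hold on more than $0.999$ of her weight. The conditions are monotone in the other cells' bits. So iterating from all zeros reaches a profile in which all cells best respond. It remains to show that no certified cell has a halting fact, since the alarms are then indifferent.

By induction on $\omega$, a set bit $(\omega,\kappa)$ at $v$ implies that $P_\omega(v,\cdot)$ gives color $\kappa$ weight at least $0.999^{|\omega|}$. Hence
$$P_\omega(v,v)\ge0.999^4-0.001>0.995\quad\text{for certified }v\text{ and test words }\omega. \tag{7}$$

Let $v$ be certified with a fact $(q,i,j)$. The version $(i,j)$ is determined by $v$, because it carries most of her weight. Suppose $i=0$. Uncertified cells have weight less than $0.001$ under $P_{\mathsf W}(v,\cdot)$. By (7) for $\mathsf{WE}$, some certified $u$ has $P_{\mathsf E}(u,v)>0.994$. By (7) for $\mathsf{EW}$ at $u$, we get $P_{\mathsf W}(v,u)>0.989$.

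Call this unique cell $\mathsf W(v)$. If $j=0$, define $\mathsf S(v)$ in the same way. Since $0.999+2\cdot0.989>2$, some interaction that justified $v$'s fact uses these neighbors. So they have the required facts from an earlier round.

If $i=j=0$, put $z=\mathsf S(\mathsf W(v))$ and $z'=\mathsf W(\mathsf S(v))$. The walk $z,\mathsf W(v),v,\mathsf S(v),z'$ shows that $P_{\mathsf{NESW}}(z,z')>0.9$. Since $z$ is certified, (7) gives $z=z'$.

Define $x(v)=1$ if $i=1$, and $x(v)=1+x(\mathsf W(v))$ otherwise. Define $y(v)$ similarly from $j$ and $\mathsf S$. We claim that $y(\mathsf W(v))=y(v)$ and $x(\mathsf S(v))=x(v)$ whenever these neighbors are defined, and that $q=T(x(v),y(v))$.

Use induction on the round in which the fact is set. Suppose $i=0$. If $j=1$, both $y$-values are one. If $j=0$, then
$$y(\mathsf W(v))=1+y(z)=1+y(z')=1+y(\mathsf S(v))=y(v).$$
The statement for $x$ is symmetric. The recurrence for $T$ then gives the value of $q$. In particular $q\ne\mathsf{halt}$, so the game has an equilibrium. ∎

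## Appendix D. Proofs of Corollary 1 and Theorem 4.

Every rule has a unique expansion $f(i,S)=\sum_{T:\,i\in T\subseteq S}m_i(T)$. A weight system consists of positive weights $\lambda_i$ and an ordered partition of $N$. Let $\overline T$ be the intersection of $T$ with the first part that it meets. As in [7], $f$ is a generalized weighted Shapley value of some ground welfare function if there are numbers $q_T$ with
$$m_i(T)=\frac{q_T\lambda_i}{\sum_{j\in\overline T}\lambda_j}\ \text{ for }i\in\overline T,\qquad m_i(T)=0\ \text{ for }i\in T\setminus\overline T.$$
The next lemma is an ordered form of the balanced contributions property (see Hart and Mas-Colell [10]).

**Lemma 11.** *A family of rules has this form, with one weight system, if and only if all its groups are Shapley.*

*Proof.* The quantity $d_{ij}(S)$ is the sum of $m_i(T)$ over $\{i,j\}\subseteq T\subseteq S\cup\{i,j\}$. By Möbius inversion, $d_{ij}\equiv0$ exactly when $m_i(T)=0$ for all $T\supseteq\{i,j\}$. Likewise, $d_{ij}/\lambda_i\equiv d_{ji}/\lambda_j$ exactly when $m_i(T)/\lambda_i=m_j(T)/\lambda_j$ for all such $T$.

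If all groups are Shapley, order them so that arcs between groups go from later to earlier ones. The two facts above give the required form. Conversely, under that form no arc goes from an earlier part to a later one. So each group lies within one part, and is Shapley. ∎

*Proof of Corollary 1.* Take $N$ as the set of types, each with actions $\{0,1\}$. A local game is a resource with one of the given rules. It has at most one role of each type, and specifies for each role the actions at which that role uses the resource.

Given a game over this library, merge all players of type $i$ into one player, whose actions are their joint actions. This gives a cost sharing game on $N$, in which an interaction of weight $w$ becomes $w$ resources. Players of one type never interact, so its equilibria give equilibria of the original game. Hence Theorem 1(c) holds.

A member of a group with at least two players has a nonzero share somewhere. Her pair is contested, because the resource can be attached to either action. The links from $j$ to $i$ have coefficients $\pm(d_{ij}(S),d_{ji}(S))$, and both signs occur. So such a group is a component that is not balanced. It is therefore reciprocal, which means that it is Shapley. Apply Lemma 11. ∎

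*Proof of Theorem 4.* Let $G$ be the cost sharing game without valuations. Let $\Gamma$ have one type for each player, and consist of $G$ and all one-role games.

The agent form of each Bayesian game is a game over $\Gamma$ with real weights. Conversely, take a game over $\Gamma$ and discard the players who are in no copy of $G$. The copies of $G$ define a prior, and the one-role games define valuations. Very negative valuations simulate restricted action sets. So the guarantee in Theorem 4 is equivalent to Theorem 1(c).

For a pair $e=(A,A')$, put $e_r=\mathbf 1_{A'}(r)-\mathbf 1_A(r)$. The cross difference of $U_i$, for pairs $e$ of $i$ and $g$ of $j$, is
$$\sum_{r\in R}e_r\,g_r\,d_{ij}(S_r), \tag{8}$$
where $S_r$ is the set of other users of $r$.

For each arc from $j$ to $i$, choose $S$ with $d_{ij}(S)\neq0$, taking $S=\emptyset$ if possible. Let $\chi_{ij}$ be the sign of $d_{ij}(S)$. Let the players in $S$ choose an action $Y$, and let the remaining players opt out. Then (8) equals $d_{ij}(S)\sum_re_rg_r$, where $r$ ranges over $Y$ if $S\ne\emptyset$ and over $R$ otherwise. Choosing $Y$ to contain a resource with $e_rg_r\ne0$ gives the following.

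(∗) If the products $e_rg_r$ are not all zero and the nonzero ones all have sign $\theta$, there is a link from $g$ to $e$ of sign $\theta\chi_{ij}$.

Fix a group with at least two players. Taking $g=e$ in (∗) shows that the group is a block of $G$ in which all pairs are active. By Lemma 3, whose proof does not use (c), these pairs form one component. Fix a nonempty $A\in\mathcal A$. When all players are restricted to $\{\emptyset,A\}$, the cross differences (8) are the numbers $|A|\,d_{ij}(S)$.

*The component is reciprocal if and only if the group is Shapley.* If the group is Shapley, give every pair of $i$ the weight $\lambda_i$ and use (8). Conversely, take $\lambda_i$ to be the weight of $i$'s pair $(\emptyset,A)$.

*The component is balanced if and only if $\mathcal A$ is linear and the group is cross-monotonic up to signs.* Suppose the latter conditions hold. Two pairs oriented along the order of $\mathcal A$ have $e_rg_r\ge0$ for all $r$. Orient $i$'s pairs along this order if $s_i=1$, and against it otherwise. By (8), all links are positive.

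Conversely, suppose the component is balanced. The orientations of the pairs $(\emptyset,A)$ give the signs $s_i$. Take an arc from $j$ to $i$ in the group. The cycle argument in Lemma 4 shows that $j$'s orientations linearly order $\mathcal A$. By (∗) with $g=e$, player $i$ uses the same order if $\chi_{ij}=1$ and the reverse order otherwise.

Let $B_1<B_2<B_3$ in $j$'s order, and take $g=(B_1,B_2)$ and $e=(B_2,B_3)$. Every product $e_rg_r$ is at most zero. If one were negative, (∗) would give a link that is negative under the balancing orientations. So the use of every resource is monotone along $j$'s order, and $\mathcal A$ is linear.

Single-player groups are trivially Shapley. Theorem 1 and Lemma 11 complete the proof. ∎
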